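\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lin}{\delta_{\text{lin-rem}}}
\newcommand{\pol}{\delta_{\text{poly-rem}}}
\newcommand{\homt}{\delta_{\text{hom}}}
\newcommand{\IH}{\mathcal{I}_H}
\newcommand{\eps}{\varepsilon}

\title{The Minimum Degree Removal Lemma for Every Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the graph removal lemma, an $n$-vertex graph with $\eps n^2$ edge-disjoint copies of a fixed graph $H$ has at least $\delta n^{v(H)}$ copies of $H$, where $\delta>0$ depends only on $\eps$ and $H$. Fox and Wigderson asked how large the minimum degree of the host graph must be for $\delta$ to be polynomial in $\eps$. We prove that, for every graph $H$, this threshold equals the homomorphism threshold of the family of homomorphic images of $H$. This answers a question of Gishboliner, Jin and Sudakov. We also show that, for every $H$ and all but finitely many values of the minimum degree ratio, the removal lemma for $H$ is polynomially equivalent to the unrestricted partite removal lemma for a specified family of subgraphs of $H$. We obtain formulas for the polynomial and linear thresholds of every graph and an algorithm which approximates them. Finally, we show that the polynomial threshold is not monotone under taking subgraphs.
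\end{abstract}

\section{Introduction}

Few results in extremal combinatorics are used as widely as the graph removal lemma, whose first case is due to Ruzsa and Szemer\'edi \cite{RS}. For a fixed graph $H$, it guarantees that an $n$-vertex graph with $\eps n^2$ edge-disjoint copies of $H$ has at least $\delta n^{v(H)}$ copies of $H$ altogether, where $\delta>0$ depends only on $\eps$ and $H$. Estimating $\delta$ is a long-standing problem. Fox \cite{Fox} bounded $1/\delta$ by a tower of height $O(\log(1/\eps))$, and Alon \cite{Alon} showed that $\delta$ can be taken polynomial in $\eps$ precisely when $H$ is bipartite. Fox and Wigderson \cite{FW} discovered that non-bipartite graphs also obey polynomial, and even linear, bounds once the host graph has large minimum degree. Denote by $\delta(\eps,H;\gamma)$ the largest $\delta\le 1$ such that, for all $n$, every $n$-vertex graph with minimum degree at least $\gamma n$ and at least $\eps n^2$ edge-disjoint copies of $H$ has at least $\delta n^{v(H)}$ copies of $H$.

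\begin{definition}[\cite{FW}]
For a graph $H$:
\begin{enumerate}
\item $\pol(H)$ is the infimum of those $\gamma$ for which there is $\mu>0$ with $\delta(\eps,H;\gamma)\ge\mu\eps^{1/\mu}$ for all $\eps\in(0,1)$. It is called the \emph{polynomial removal threshold}.
\item $\lin(H)$ is the infimum of those $\gamma$ for which there is $\mu>0$ with $\delta(\eps,H;\gamma)\ge\mu\eps$ for all $\eps\in(0,1)$. It is called the \emph{linear removal threshold}.
\end{enumerate}
\end{definition}

Fox and Wigderson showed that both thresholds of $K_r$ equal $\frac{2r-5}{2r-3}$. Gishboliner, Jin and Sudakov \cite{GJS} proved that $\pol(C_{2k+1})=\frac1{2k+1}$, and found $\lin(H)$ for all $3$-chromatic $H$.

The numbers $\frac{2r-5}{2r-3}$ and $\frac1{2k+1}$ had appeared earlier in a problem of a different kind. The \emph{homomorphism threshold} $\homt(\mathcal H)$ of a family $\mathcal H$ is the infimum of those $\gamma$ for which every $n$-vertex $\mathcal H$-free graph with minimum degree at least $\gamma n$ is homomorphic to an $\mathcal H$-free graph with $O_{\mathcal H,\gamma}(1)$ vertices.\footnote{In \cite{GJS} one target graph has to serve for all host graphs. For families of connected graphs this makes no difference, as one can take the disjoint union of all targets.} Following Thomassen's work on triangle-free graphs \cite{Tho}, {\L}uczak \cite{Luc} and Goddard and Lyle \cite{GL} proved that $\homt(K_r)=\frac{2r-5}{2r-3}$. Ebsen and Schacht \cite{ES} proved that $\homt(\{C_3,C_5,\dots,C_{2k+1}\})=\frac1{2k+1}$; see also \cite{LS} and the survey \cite{HL}.

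Let $\IH$ be the family of inclusion-minimal graphs to which $H$ is homomorphic. Thus $G$ is $\IH$-free if and only if there is no homomorphism from $H$ to $G$. Gishboliner, Jin and Sudakov showed that $\pol(H)\le\homt(\IH)$, and asked whether equality always holds. Our main result is that it does. We call an $\IH$-free graph \emph{maximal} if it ceases to be $\IH$-free when any missing edge is added.

\begin{theorem}\label{thm:main}
For every graph $H$,
\[
\pol(H)=\homt(\IH).
\]
Moreover, if $\gamma$ is above this value, then every maximal $\IH$-free graph with $n$ vertices and minimum degree at least $\gamma n$ is a blow-up of a graph with $O_{H,\gamma}(1)$ vertices. If $\gamma$ is below this value, then $\delta(\eps,H;\gamma)\le\eps^{c\log(1/\eps)}$ for some $c=c(H,\gamma)>0$ and all small $\eps$.
\end{theorem}

So a polynomial counting statement, which is insensitive to small sets of vertices, forces an exact structure theorem, in which every vertex matters. This explains why the values above coincide: the polynomial removal thresholds of cliques and odd cycles imply the theorems of {\L}uczak, Goddard--Lyle and Ebsen--Schacht. One cannot replace $\IH$ by $H$ in Theorem~\ref{thm:main}, since Wang, Wang and Xu \cite{WWX} recently proved that $\homt(C_m)<\frac1m$ for odd $m\ge5$.

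Our second result describes $\delta(\eps,H;\gamma)$ on both sides of the threshold. Write $H\to F$ if there is a homomorphism from $H$ to $F$. A homomorphism $\varphi:H\to\Gamma$ \emph{covers} a subgraph $S$ of $\Gamma$ if there is a homomorphism $\sigma:S\to H$ such that $\varphi\circ\sigma$ is the identity on $S$. In other words, $\varphi$ maps some copy of $S$ in $H$ isomorphically onto $S$.

\begin{definition}\label{def:frame}
A \emph{$\gamma$-frame} is a finite graph $\Gamma$ with a non-empty set $R\subseteq V(\Gamma)$ such that every vertex of $\Gamma$ has at least $\gamma|R|$ neighbors in $R$. The vertices in $R$ are \emph{heavy}, and the others are \emph{light}.

Let $S$ be a non-empty graph without isolated vertices. We say that $S$ is \emph{$\gamma$-essential} for $H$ if $S$ is induced by light vertices in some $\gamma$-frame $\Gamma$ such that $H\to\Gamma$ and every homomorphism from $H$ to $\Gamma$ covers $S$. Let $\gamma_H(S)$ be the supremum of such $\gamma$, or $0$ if there is none.
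\end{definition}

The heavy vertices represent the bulk of a host graph and supply the minimum degree. The light vertices represent a small part, inside which the edges can be placed freely. Only subgraphs of $H$ can be essential, so $\gamma_H(S)>0$ for only finitely many $S$.

We also need the partite form of the removal lemma, with no degree condition. An \emph{$S$-partite} graph has a part $W_s$ for each $s\in V(S)$, and has edges between $W_s$ and $W_{s'}$ only if $ss'\in E(S)$. A copy of $S$ is \emph{canonical} if it maps each $s$ into $W_s$. For $0<\eps\le1$, let $\delta^*(\eps,S)$ be the largest $\delta$ such that, for all $m$, every $S$-partite graph with parts of size $m$ and at least $\eps m^2$ edge-disjoint canonical copies of $S$ has at least $\delta m^{v(S)}$ canonical copies of $S$.

\begin{theorem}\label{thm:phases}
For every graph $H$ and every $\gamma\in(0,1)$ there are $c,C>0$ such that, for all $0<\eps\le c$,
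\[
c\,\eps^{C}\min_{S:\,\gamma_H(S)\ge\gamma}\delta^*(c\eps,S)^{C}
\;\le\;\delta(\eps,H;\gamma)\;\le\;
C\min_{S:\,\gamma_H(S)>\gamma}\delta^*(C\eps,S).
\]
Here a minimum over the empty set is $1$.
\end{theorem}

The two minima range over the same set unless $\gamma$ is one of the numbers $\gamma_H(S)$. Hence these finitely many numbers split $(0,1)$ into intervals. On each interval, the problem is equivalent, up to polynomial losses, to the unrestricted one for a fixed family of subgraphs of $H$.

Frames also give both thresholds. Call a frame $\Gamma$ \emph{nonlinear} for $H$ if $H\to\Gamma$ and, for every homomorphism from $H$ to $\Gamma$, the set of vertices mapped to light vertices is not a clique of size $0$, $1$ or $2$.

\begin{theorem}\label{thm:formulas}
For every graph $H$ the following hold.
\begin{enumerate}
\item $\pol(H)=\max_{k\ge3}\gamma_H(C_k)$.
\item $\lin(H)$ is the supremum of those $\gamma$ for which some $\gamma$-frame is nonlinear for $H$, or $0$ if there is none. For $\gamma<\lin(H)$ we have $\delta(\eps,H;\gamma)=O_{H,\gamma}(\eps^{3/2})$.
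\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:algorithm}
There is an algorithm which, given a graph $H$ and a rational $\alpha>0$, computes $\pol(H)=\homt(\IH)$ and $\lin(H)$ to within $\alpha$.
\end{corollary}

The cycle in Theorem~\ref{thm:formulas} may be even. We use a $4$-cycle to settle, for the polynomial threshold, another question from \cite{GJS}: can the threshold increase on passing to a subgraph?

\begin{theorem}\label{thm:monotone}
For every $t\ge4$ there are $3$-chromatic graphs $H\subseteq H'$ with
\[
\pol(H)\ge\frac{3}{4t+4}>\frac1{2t-1}=\pol(H').
\]
\end{theorem}

For the parameter $\homt(H)$, a failure of monotonicity was recently found by Gishboliner, Huang and Liu \cite{GHL}.

Several ideas in our proofs come from earlier work. Attaching a Ruzsa--Szemer\'edi graph to a dense blow-up, and obtaining linear bounds from edges that lie in many copies, are both from \cite{FW}. Passing to a graph which is minimal in the homomorphism order is a device from \cite{Alon,GS}. The distinction between trees and graphs with cycles appears in the removal lemma for digraphs of Alon and Shapira \cite{AS}, and in the duality theorem of Ne\v{s}et\v{r}il and Tardif \cite{NT}. Classifying vertices by their neighbors in a random sample was used for homomorphism thresholds in \cite{OS,ES}. VC-dimension was brought to this area by {\L}uczak and Thomass\'e \cite{LT}, and was used to show that dense maximal $K_r$-free graphs are bounded blow-ups in \cite{LSSX}. The main new step is Claim~\ref{cl:chain}, which turns the absence of essential cycles into a restriction on the non-edges of a maximal $\IH$-free graph. We do not use the regularity lemma.

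\medskip
Section~\ref{sec:prelim} collects the lemmas that we use throughout. Section~\ref{sec:lower} contains all the constructions, including the proof of Theorem~\ref{thm:monotone}. We prove Theorem~\ref{thm:phases} in Section~\ref{sec:poly} and Theorem~\ref{thm:main} in Section~\ref{sec:hom}. Section~\ref{sec:linear} treats the linear threshold and Corollary~\ref{cor:algorithm}. We close with some open problems.

\section{Preliminaries}\label{sec:prelim}

From now on $H$ has $h$ vertices, at least one edge and no isolated vertices. (Isolated vertices change $\delta(\eps,H;\gamma)$ by at most a constant factor, and do not affect the existence of homomorphisms.) A \emph{copy} of $H$ is an injective homomorphism. We write $t(F,G)$ for the probability that a uniformly random map $V(F)\to V(G)$ is a homomorphism. In an $n$-vertex graph, each vertex lies in at most $n$ members of any family of edge-disjoint copies of $H$. The first four lemmas are standard.

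\begin{lemma}\label{lem:jensen}
Let $G$ be a graph, $L\subseteq V(H)$, $g:L\to V(G)$ and $\iota:V(H)\setminus L\to[q]$. Let $x_1,\dots,x_q$ be independent uniformly random vertices of $G$. Suppose that extending $g$ by $u\mapsto x_{\iota(u)}$ gives a homomorphism with probability $p$. Then a uniformly random extension of $g$ to $V(H)$ is a homomorphism with probability at least $p^{2^h}$. In particular, if $H\to F$ then $t(H,G)\ge t(F,G)^{2^h}$.
\end{lemma}
\begin{proof}
We may assume $p>0$, so each fiber $\iota^{-1}(i)$ is an independent set. Go through the non-empty fibers one at a time, replacing $x_i$ by a separate random vertex for each $u\in\iota^{-1}(i)$. Condition on the images of all vertices outside the fiber. Either some edge is already violated, or the map is a homomorphism exactly when each $u$ in the fiber lands in a certain set $Y_u$. In the second case the conditional probability changes from $|\bigcap_u Y_u|/v(G)$ to $\prod_u(|Y_u|/v(G))$. By Jensen's inequality, a fiber of size $k$ therefore turns a success probability $p'$ into at least $(p')^k$. The product of the sizes of the non-empty fibers is at most $2^h$. For the last assertion, take $L=\emptyset$ and let $\iota$ be a homomorphism to $F$.
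\end{proof}

\begin{lemma}\label{lem:packing}
Suppose that there is a random copy of $H$ in $G$ which contains each edge of $G$ with probability at most $p$. Then $G$ has at least $1/(p\,e(H))$ edge-disjoint copies of $H$.
\end{lemma}
\begin{proof}
Take a maximal family of edge-disjoint copies, say of size $k$. The random copy always contains one of their $k\,e(H)$ edges, so $1\le k\,e(H)\,p$.
\end{proof}

Let $X=(x_1,\dots,x_q)$ be a sequence of vertices of a graph $G$. For $v\in V(G)$ put $N_X(v)=\{i\in[q]:vx_i\in E(G)\}$. Let $G_X$ be the graph on $[q]$ in which $ij$ is an edge if $x_ix_j\in E(G)$. Given a number $\gamma'$, which will be clear from the context, we call a vertex $v$ \emph{$X$-good} if $|N_X(v)|\ge\gamma'q$. A set is $X$-good if all of its vertices are, and $X$ is \emph{good} if $\{x_1,\dots,x_q\}$ is $X$-good. Note that a graph with minimum degree at least $\gamma n$ is a $\gamma$-frame in which all vertices are heavy.

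\begin{lemma}\label{lem:sample}
For $0<\alpha<1$ there is $q=q(h,\alpha)=O(\alpha^{-2}\log(2h/\alpha))$ with the following property. Let $(G,R)$ be a $\gamma$-frame, let $\gamma'=\gamma-\alpha$, and consider a non-empty finite list of subsets of $V(G)$, each of size at most $h$. Choose $X\in R^q$ uniformly at random. Then with probability at least $\frac12$, the sequence $X$ is good and at least half of the sets in the list are $X$-good.
\end{lemma}
\begin{proof}
Choose $q$ with $\alpha q\ge2$ and $(q+h)e^{-\alpha^2q/2}\le\frac18$. By Hoeffding's inequality, a fixed vertex fails to be $X$-good with probability at most $e^{-\alpha^2q/2}$. The same bound holds for $x_i$: condition on $x_i$ and use the other $q-1$ samples, noting that $\gamma(q-1)-\gamma'q\ge\alpha q/2$. So $X$ fails to be good with probability at most $\frac18$, and each set in the list fails to be $X$-good with probability at most $\frac18$. By Markov's inequality, more than half of the sets fail with probability at most $\frac14$.
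\end{proof}

\begin{lemma}\label{lem:partite}
Let $S$ be a graph with $k$ vertices, none of them isolated. If $S$ is a forest, then $\delta^*(\eps,S)\ge(\eps/2k)^k$. Otherwise, $\delta^*(\eps,S)\le\eps^{c\log(1/\eps)}$ for some $c=c(S)>0$ and all small $\eps$.
\end{lemma}
\begin{proof}
Let $S$ be a forest, and take $\eps m^2$ edge-disjoint canonical copies in an $S$-partite graph with parts of size $m$. As long as some vertex lies in at least one but fewer than $\eps m/2k$ of the copies, discard those copies. At most $\eps m^2/2$ copies are discarded. Call a vertex used if it lies in a remaining copy. For every $ss'\in E(S)$, each used vertex of $W_s$ has at least $\eps m/2k$ used neighbors in $W_{s'}$. In particular, every part has at least $\eps m/2k$ used vertices. Embedding $S$ greedily gives $(\eps m/2k)^k$ canonical copies.

For the second assertion we use the construction from \cite{Alon}. Label the vertices of $S$ by $0,\dots,k-1$ so that $0,1,\dots,r$ is a cycle, where $r\ge2$. By Behrend's construction (see \cite[Lemma 3.1]{Alon}), for every $m$ there is $Z\subseteq[m]$ with $|Z|\ge me^{-O_r(\sqrt{\log m})}$ in which $z_1+\dots+z_r=rz$ has only the solutions $z_1=\dots=z_r=z$. Let each part $W_i$ be a copy of $[km]$. For $x\in[m]$ and $z\in Z$, place a copy of $S$ on the vertices $x+iz\in W_i$. An edge determines $x$ and $z$, so these $m|Z|$ copies are edge-disjoint. By the choice of $Z$, a canonical copy of the cycle is determined by its vertex in $W_0$ and one element of $Z$. Hence there are at most $(km)^2(km)^{k-r-1}\le(km)^k/m$ canonical copies of $S$. Taking $\log m=\Theta(\log^2(1/\eps))$ gives the bound.
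\end{proof}

The next lemma finds essential graphs inside an arbitrary frame. Let $(\Gamma,R)$ be a $\gamma$-frame, let $S$ be a graph, and let $\pi:S\to\Gamma-R$ be a homomorphism. The \emph{lift} $\Gamma_\pi$ is the disjoint union of $\Gamma[R]$ and $S$, in which we join $s\in V(S)$ to $x\in R$ whenever $\pi(s)x\in E(\Gamma)$. It is again a $\gamma$-frame with heavy set $R$.

\begin{lemma}\label{lem:lift}
Let $(\Gamma,R)$ be a $\gamma$-frame with $H\to\Gamma$. Then there are a possibly empty graph $S$ with at most $h$ vertices and a homomorphism $\pi:S\to\Gamma-R$ such that $H\to\Gamma_\pi$ and every homomorphism from $H$ to $\Gamma_\pi$ covers $S$. In particular, every non-empty induced subgraph of $S$ without isolated vertices is $\gamma$-essential for $H$.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the finite set of pairs $(S,\pi)$ in which $S$ is a graph on a subset of $V(H)$, the map $\pi:S\to\Gamma-R$ is a homomorphism, and $H\to\Gamma_\pi$. It is non-empty: given $\varphi:H\to\Gamma$, let $S$ be the subgraph of $H$ induced by the vertices with light images, and let $\pi$ be the restriction of $\varphi$.

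Write $(S',\pi')\preceq(S,\pi)$ if there is a homomorphism $f:S'\to S$ with $\pi\circ f=\pi'$. This is a preorder, and $(S',\pi')\preceq(S,\pi)$ implies $\Gamma_{\pi'}\to\Gamma_\pi$. Call a member of $\mathcal L$ minimal if every member below it is also above it. Among the minimal members, choose $(S,\pi)$ with $v(S)$ as small as possible.

Every homomorphism $g:S\to S$ with $\pi\circ g=\pi$ is an automorphism. Indeed, the subgraph induced by the image of $g$, with the restriction of $\pi$, is both above and below $(S,\pi)$. So it is a minimal member of $\mathcal L$, and hence $g$ is surjective.

Now let $\varphi:H\to\Gamma_\pi$ be any homomorphism. Put $S'=H[\varphi^{-1}(V(S))]$ and $\pi'=\pi\circ\varphi|_{S'}$. The map which is the identity on $S'$ and equals $\varphi$ elsewhere shows that $H\to\Gamma_{\pi'}$, so $(S',\pi')\in\mathcal L$. Also, $\varphi|_{S'}$ shows that $(S',\pi')\preceq(S,\pi)$. By minimality there is $f:S\to S'$ with $\pi'\circ f=\pi$. Then $g=\varphi\circ f$ satisfies $\pi\circ g=\pi$, so it is an automorphism of $S$. The homomorphism $\sigma=f\circ g^{-1}$ shows that $\varphi$ covers $S$.
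\end{proof}

\section{Lower bounds}\label{sec:lower}

This section gives the lower bounds on the three thresholds and the upper bound on $\delta(\eps,H;\gamma)$ in Theorem~\ref{thm:phases}. All the constructions have the same form. Fix $\gamma<\gamma_1$ and a $\gamma_1$-frame $(\Gamma,R)$. Replace each vertex $y$ by a class $V_y$, and each edge by a complete bipartite graph. We allow ourselves to delete edges between light classes. Suppose that all heavy classes have size $N$ and all light classes have size at most $N/\lambda$. Then each vertex has degree at least $\gamma_1|R|N$, and there are $n\le(|R|+v(\Gamma)/\lambda)N$ vertices. So we can fix an integer $\lambda$, depending only on the frame and on $\gamma$, for which the minimum degree is at least $\gamma n$.

\begin{lemma}\label{lem:constr}
If $\gamma<\gamma_H(S)$, then there is $C$ such that $\delta(\eps,H;\gamma)\le C\delta^*(C\eps,S)$ for all $0<\eps\le1/C$.
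\end{lemma}
\begin{proof}
Let $(\Gamma,R)$ show that $S$ is $\gamma_1$-essential for some $\gamma_1>\gamma$. Let $B$ be any $S$-partite graph with parts $W_s$ of size $m$ and a family $\mathcal C$ of at least $\eps'm^2$ edge-disjoint canonical copies of $S$, where $\eps'\le1$. Let $\delta'm^{v(S)}$ be its number of canonical copies. For $y\in V(\Gamma)\setminus V(S)$, take a new set $W_y$, of size $\lambda m$ if $y$ is heavy and of size $m$ otherwise. Form $G$ as above with classes $V_y=W_y\times V(H)$. For $ss'\in E(S)$, keep an edge between $(b,u)\in V_s$ and $(b',u')\in V_{s'}$ only if $bb'\in E(B)$. Then $G$ has $n=\kappa m$ vertices, for a constant $\kappa$, and minimum degree at least $\gamma n$.

Fix a homomorphism $\varphi:H\to\Gamma$. Choose a member $(b_s)_{s\in V(S)}$ of $\mathcal C$ uniformly at random. For $u\in V(H)$, put $z_u=b_{\varphi(u)}$ if $\varphi(u)\in V(S)$, and otherwise choose $z_u\in W_{\varphi(u)}$ uniformly and independently. Then $u\mapsto(z_u,u)$ is a copy of $H$ in $G$. It contains any given edge with probability at most $1/(\eps'm^2)$. If both ends lie in classes of $S$, this holds because $S$ is induced in $\Gamma$ and the members of $\mathcal C$ are edge-disjoint. If exactly one does, it holds because each vertex of $B$ lies in at most $m$ members of $\mathcal C$. Otherwise the probability is at most $1/m^2$. By Lemma~\ref{lem:packing}, $G$ has at least $\eps'n^2/(\kappa^2e(H))$ edge-disjoint copies of $H$.

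Now let $\psi$ be any copy of $H$ in $G$. Composing $\psi$ with the projection $G\to\Gamma$ gives a homomorphism, which covers $S$. So there is an injection $\sigma:V(S)\to V(H)$ such that the first coordinates of $\psi\circ\sigma$ form a canonical copy of $S$ in $B$. There are at most $h^h$ choices for $\sigma$, at most $h^h\delta'm^{v(S)}$ for $\psi\circ\sigma$, and at most $n^{h-v(S)}$ for the rest of $\psi$. Hence $G$ has at most $h^{2h}\delta'n^h$ copies of $H$. Take $C=\max\{\kappa^2e(H),h^{2h}\}$ and $\eps'=C\eps$, and take the infimum over $B$.
\end{proof}

\begin{lemma}\label{lem:homlower}
For every $k\ge3$ we have $\homt(\IH)\ge\gamma_H(C_k)$.
\end{lemma}
\begin{proof}
Let $\gamma<\gamma_1$, and let $(\Gamma,R)$ show that the cycle $s_1\dots s_k$ is $\gamma_1$-essential. Given $K$, put $m=K^k+1$. Form $G$ with light classes $V_y=\{y\}\times[m]$ and heavy classes of size $\lambda m$. For $i<k$, keep only the edges $(s_i,a)(s_{i+1},a)$ between $V_{s_i}$ and $V_{s_{i+1}}$. Between $V_{s_k}$ and $V_{s_1}$, keep only the edges $(s_k,a)(s_1,b)$ with $a\ne b$. There is no cycle $v_1\dots v_k$ with $v_i\in V_{s_i}$ for all $i$. A homomorphism from $H$ to $G$ would give such a cycle, because its projection to $\Gamma$ covers $s_1\dots s_k$. So $G$ is $\IH$-free.

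Let $f:G\to F$ be a homomorphism with $v(F)\le K$. By the pigeonhole principle, there are $a\ne b$ with $f(s_i,a)=f(s_i,b)$ for all $i$. Map $s_i$ to $f(s_i,a)$, and map every other vertex $y$ of $\Gamma$ to the image of an arbitrary vertex of $V_y$. This is a homomorphism $\Gamma\to F$, so $H\to F$. Since $K$ was arbitrary, $\homt(\IH)\ge\gamma$.
\end{proof}

\begin{lemma}\label{lem:linlower}
If $\gamma<\gamma_1$ and some $\gamma_1$-frame is nonlinear for $H$, then $\delta(\eps,H;\gamma)=O(\eps^{3/2})$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be such a frame. For integers $m\ge\lambda$ and $\ell\ge1$, form $G$ with classes $W_y\times V(H)$, where $|W_y|=\ell m$ for heavy $y$ and $|W_y|=\ell$ for light $y$. So $n=\Theta(\ell m)$. A homomorphism $\varphi:H\to\Gamma$ gives a random copy $u\mapsto(z_u,u)$ of $H$, where the $z_u\in W_{\varphi(u)}$ are uniform and independent.

Suppose first that some $\varphi$ uses no edge between light vertices, and delete all such edges from $\Gamma$ and $G$. The random copy contains each edge with probability at most $1/(\ell^2m)$, so $G$ has $\Omega(n^2/m)$ edge-disjoint copies of $H$ by Lemma~\ref{lem:packing}. Every copy has at least two vertices in light classes, so there are $O(n^h/m^2)$ copies. Taking $m=\Theta(1/\eps)$ gives $\delta(\eps,H;\gamma)=O(\eps^2)$.

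Otherwise, every homomorphism uses an edge between light vertices. As $\Gamma$ is nonlinear, it then maps at least three vertices to light vertices. So $G$ has $O(n^h/m^3)$ copies of $H$. By Lemma~\ref{lem:packing}, it has $\Omega(\ell^2)=\Omega(n^2/m^2)$ edge-disjoint ones. Now take $m=\Theta(\eps^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $H$ be the M\"obius ladder on $\mathbb Z_{4t}$, in which $i$ is adjacent to $i\pm1$ and to $i+2t$. In a closed walk, the steps $\pm1$ have total displacement divisible by $2t$, so their number is even. An odd closed walk thus takes the step $2t$ an odd number of times, and hence takes at least $2t$ steps $\pm1$. So $H$ has odd girth $2t+1$. Any two vertices lie on a cycle $i,i+1,\dots,i+2t$ of this length, and no homomorphism $H\to H$ can identify two vertices of a shortest odd cycle. Therefore every homomorphism $H\to H$ is an automorphism.

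Let $S$ be the induced $4$-cycle on $\{0,1,2t+1,2t\}$. Obtain $\Gamma$ from $H$ by replacing each of the vertices $-1,2,2t-1,2t+2$ by three twins, and let $R=V(\Gamma)\setminus V(S)$. Then $|R|=4t+4$. Each vertex of $S$, and each tripled vertex, is adjacent to a tripled vertex. The remaining vertices have no neighbor in $S$. So every vertex has at least three neighbors in $R$. Composing a homomorphism $H\to\Gamma$ with the projection $\Gamma\to H$ gives an automorphism, so every homomorphism $H\to\Gamma$ covers $S$. Thus $\gamma_H(C_4)\ge\frac3{4t+4}$, and Lemmas~\ref{lem:constr} and~\ref{lem:partite} give $\pol(H)\ge\frac3{4t+4}$.

Multiplication by $2t-1$ turns $H$ into the graph on $\mathbb Z_{4t}$ with differences $2t-1,2t,2t+1$. The map $j\mapsto\lfloor(2t-1)j/4t\rfloor$ sends the edges of this graph to pairs in $\mathbb Z_{2t-1}$ with difference $\pm(t-1)$, and these pairs form a cycle of length $2t-1$. Hence $H$ is contained in a blow-up $H'$ of $C_{2t-1}$. Blowing up does not change the polynomial threshold \cite[Proposition 4.1]{FW}, so $\pol(H')=\pol(C_{2t-1})=\frac1{2t-1}$ by \cite{GJS}.
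\end{proof}

\section{Polynomial removal thresholds: Proof of Theorem~\ref{thm:phases}}\label{sec:poly}

The upper bound in Theorem~\ref{thm:phases} is Lemma~\ref{lem:constr}. For the lower bound, we use a random sample of the host graph as the heavy part of a frame.

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Choose $\gamma'\in(0,\gamma)$ so that no number $\gamma_H(S)$ lies in $[\gamma',\gamma)$. Let $q=q(h,\gamma-\gamma')$ be given by Lemma~\ref{lem:sample}, and put
\[
\eps_1=2^{-qh-1}\eps,\qquad \Delta=\min_{S:\,\gamma_H(S)\ge\gamma}\delta^*(\eps_1,S),\qquad \rho=\eps_1^h\Delta .
\]
Let $G$ be an $n$-vertex graph with minimum degree at least $\gamma n$ and a family of at least $\eps n^2$ edge-disjoint copies of $H$. Choose $X\in V(G)^q$ uniformly at random. With probability at least $\frac12$, the sequence $X$ is good and at least half of these copies have $X$-good vertex sets.

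\begin{claim}\label{cl:count}
For every such $X$ there are $k\le h$ and a graph $F$ on $[q+k]$ with $H\to F$, such that $i\mapsto x_i$ $(i\in[q])$ extends to at least $\rho n^k$ homomorphisms $F\to G$.
\end{claim}
\begin{proof}
By the pigeonhole principle, there are sets $A_u\subseteq[q]$ with $|A_u|\ge\gamma'q$, for $u\in V(H)$, and a family $\mathcal C$ of at least $\eps_1n^2$ edge-disjoint copies of $H$, such that $N_X(\psi(u))=A_u$ for all $\psi\in\mathcal C$ and all $u$. Put $U_u=\{v\in V(G):N_X(v)=A_u\}$. Each vertex lies in at most $n$ members of $\mathcal C$, so $|U_u|\ge\eps_1n$.

Let $\Gamma$ be the disjoint union of $G_X$ and $H$, with each $u\in V(H)$ joined to $A_u$. This is a $\gamma'$-frame with heavy set $[q]$, and $H\to\Gamma$. Let $\pi:S\to H$ be given by Lemma~\ref{lem:lift}. Take $F=\Gamma_\pi$ and $k=v(S)$. Every homomorphism $f:S\to G$ with $f(s)\in U_{\pi(s)}$ for all $s$ combines with $i\mapsto x_i$ to give a homomorphism $F\to G$. It remains to count such maps $f$.

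Let $S_0$ be obtained from $S$ by deleting its isolated vertices, and suppose that $S_0$ is non-empty. Then $S_0$ is $\gamma'$-essential, so $\gamma_H(S_0)\ge\gamma$ by the choice of $\gamma'$. Define an $S_0$-partite graph $B$ with parts $V(G)\times\{s\}$. Join $(v,s)$ to $(v',s')$ if
\[
ss'\in E(S_0),\qquad vv'\in E(G),\qquad v\in U_{\pi(s)},\qquad v'\in U_{\pi(s')}.
\]
Each $\psi\in\mathcal C$ gives a canonical copy $s\mapsto(\psi(\pi(s)),s)$ of $S_0$ in $B$. These copies are edge-disjoint, because the members of $\mathcal C$ are. Hence $B$ has at least $\Delta n^{v(S_0)}$ canonical copies of $S_0$, which means that there are at least $\Delta n^{v(S_0)}$ choices for $f$ on $S_0$. This also holds if $S_0$ is empty, as $\Delta\le1$. Each isolated vertex of $S$ can be mapped in at least $\eps_1n$ ways, and the claim follows.
\end{proof}

The number of possible graphs $F$ in Claim~\ref{cl:count} is at most a constant $K=K(q,h)$. So one graph $F$ occurs with probability at least $1/2K$, and then $t(F,G)\ge\rho/2K$. By Lemma~\ref{lem:jensen},
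\[
t(H,G)\ge\tau:=(\rho/2K)^{2^h}.
\]
At most $h^2n^{h-1}/2$ maps $V(H)\to V(G)$ are not injective. So if $n\ge h^2/\tau$, then $G$ has at least $\tau n^h/2$ copies of $H$. If $n<h^2/\tau$, then a single copy already gives more than $(\tau/h^2)^hn^h$. Hence $\delta(\eps,H;\gamma)\ge(\tau/h^2)^h$, which has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}(1)]
Put $\gamma_0=\max_k\gamma_H(C_k)$. If $\gamma<\gamma_0$, then Lemmas~\ref{lem:constr} and~\ref{lem:partite} give
\begin{equation}\label{eq:superpoly}
\delta(\eps,H;\gamma)\le\eps^{c\log(1/\eps)}
\end{equation}
for some $c>0$ and all small $\eps$. Now let $\gamma>\gamma_0$. A graph $S$ which is not a forest has an induced cycle, and this cycle is essential in every frame in which $S$ is. So every $S$ with $\gamma_H(S)\ge\gamma$ is a forest. By Theorem~\ref{thm:phases} and Lemma~\ref{lem:partite}, $\delta(\eps,H;\gamma)$ is at least polynomial in $\eps$.
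\end{proof}

\section{Homomorphism thresholds: Proof of Theorem~\ref{thm:main}}\label{sec:hom}

In Section~\ref{sec:poly} we could discard the vertices with few neighbors in the sample. A homomorphism has to be defined on every vertex, and in general no sample of bounded size is good for all vertices at once. We get around this by adding edges until the graph is maximal, and then proving that its neighborhoods have bounded VC-dimension.

Recall that a set $W$ is \emph{shattered} by a family $\mathcal A$ of sets if every subset of $W$ has the form $A\cap W$ with $A\in\mathcal A$. The \emph{VC-dimension} of $\mathcal A$ is the largest size of a shattered set. We use the following classical theorem.

\begin{theorem}[Vapnik and Chervonenkis \cite{VC}]\label{thm:VC}
For every $d\ge1$ and $0<\alpha<1$ there is $q$, polynomial in $d/\alpha$, with the following property. If $\mathcal A$ is a family of subsets of a finite set $V$ with VC-dimension at most $d$, then there are $x_1,\dots,x_q\in V$ such that
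\[
\left|\frac{|\{i:x_i\in A\}|}{q}-\frac{|A|}{|V|}\right|\le\alpha\qquad\text{for all }A\in\mathcal A .
\]
\end{theorem}

\begin{theorem}\label{thm:structure}
For every $\gamma>\max_k\gamma_H(C_k)$ there is $K=K(H,\gamma)$ such that every maximal $\IH$-free graph $G$ with $n$ vertices and minimum degree at least $\gamma n$ is a blow-up of a graph with at most $K$ vertices.
\end{theorem}
\begin{proof}
Fix $\gamma'$ with $\max_k\gamma_H(C_k)<\gamma'<\gamma$, and put $\alpha=\gamma-\gamma'$. Thus no cycle is $\gamma'$-essential for $H$.

By a \emph{non-edge} we mean an ordered pair $(v,w)$ of distinct non-adjacent vertices of $G$. For each non-edge, maximality gives a homomorphism $H\to G+vw$, whose image must contain $v$ and $w$. Fix one such homomorphism, and list its image as $y_1=v$, $y_2=w$, $y_3,\dots,y_r$, where $r\le h$. We call this list the \emph{witness} of $(v,w)$. Its \emph{shape} is the graph $T$ on $[r]$ in which $ab$ is an edge if $y_ay_b\in E(G+vw)$. Then $H\to T$, and every edge of $T$ except $12$ corresponds to an edge of $G$.

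Given a sequence $X$ of $q$ vertices, the \emph{color} of a non-edge consists of the shape of its witness and the sets $N_X(y_1),\dots,N_X(y_r)$, all taken in $G$. There are at most $2^{h^2+hq}$ colors. A \emph{chain} of length $k$ is a sequence of non-edges $(v_1,w_1),\dots,(v_k,w_k)$ of the same color, not necessarily distinct, such that $v_iw_{i+1}\in E(G)$ for all $i<k$.

\begin{claim}\label{cl:chain}
If $X$ is good, then there is no chain of length $h$ whose witnesses are $X$-good.
\end{claim}
\begin{proof}
Suppose that $(v_1,w_1),\dots,(v_h,w_h)$ is such a chain, and let $y^i_1,\dots,y^i_r$ be the witness of $(v_i,w_i)$. The shape $T$ and the sets $A_a=N_X(y^i_a)$ do not depend on $i$. Let $\Gamma$ be the disjoint union of $G_X$ and $T$, with each $a\in V(T)$ joined to $A_a$. This is a $\gamma'$-frame with heavy set $V(G_X)$, and $H\to T\subseteq\Gamma$. By Lemma~\ref{lem:lift}, there are a graph $S$ with at most $h$ vertices and a homomorphism $\pi:S\to T$ such that $H\to\Gamma_\pi$. The same lemma shows that $S$ is a forest, since no cycle is $\gamma'$-essential.

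As $S$ is a forest, we can assign integer levels $\ell(s)$ to its vertices so that, for every edge $ss'$,
\[
\begin{aligned}
\ell(s')&=\ell(s)+1 &&\text{if }\pi(s)=1\text{ and }\pi(s')=2,\\
\ell(s')&=\ell(s) &&\text{if }\{\pi(s),\pi(s')\}\ne\{1,2\}.
\end{aligned}
\]
Each component has at most $h$ vertices, so after a shift on each component all levels lie in $[h]$. Now map $\Gamma_\pi$ to $G$ by
\[
j\mapsto x_j\quad(j\in V(G_X)),\qquad s\mapsto y^{\ell(s)}_{\pi(s)}\quad(s\in V(S)).
\]
Edges of $G_X$ go to edges of $G$. So do the edges between $S$ and $G_X$, because $N_X(y^i_a)=A_a$ for every $i$. An edge of $S$ lying over $12$ goes to a pair $v_iw_{i+1}$, which is an edge by the definition of a chain. Any other edge of $S$ goes to an edge of $G$ inside a single witness. Hence $H\to\Gamma_\pi\to G$, a contradiction.
\end{proof}

Let $q_0=q(h,\alpha)$ be given by Lemma~\ref{lem:sample}, and put $d=2h\cdot2^{h^2+hq_0}$.

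\begin{claim}\label{cl:vc}
The family $\{N(v):v\in V(G)\}$ has VC-dimension at most $d$.
\end{claim}
\begin{proof}
Suppose that $\{w_0,w_1,\dots,w_d\}$ is shattered. For each $i\in[d]$, there are at least two vertices whose neighbors among $w_1,\dots,w_d$ are exactly $w_{i+1},\dots,w_d$, one adjacent to $w_0$ and one not. Let $v_i$ be one of them which differs from $w_i$. Then $(v_i,w_i)$ is a non-edge, and $v_iw_j\in E(G)$ whenever $i<j$. By Lemma~\ref{lem:sample}, there is a good sequence $X$ of length $q_0$ for which at least $d/2$ of these non-edges have $X$-good witnesses. By the choice of $d$, some $h$ of them have the same color. In increasing order of their indices they form a chain, contradicting Claim~\ref{cl:chain}.
\end{proof}

By Claim~\ref{cl:vc} and Theorem~\ref{thm:VC}, there is a sequence $X$, of length $q=q(H,\gamma)$, such that $|N_X(v)|\ge\gamma'q$ for \emph{every} vertex $v$. From now on, colors and chains refer to this $X$. By Claim~\ref{cl:chain}, every chain has length less than $h$. Let the \emph{height} of a non-edge be the maximum length of a chain starting with it. Let the \emph{type} of a vertex $v$ be the set of all pairs (color, height) that occur for non-edges of the form $(v,w)$. There are at most $K_0=2^{h2^{h^2+hq}}$ types.

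\begin{claim}\label{cl:twins}
If $v$ and $v'$ have the same type, then they have the same neighbors outside $\{v,v'\}$.
\end{claim}
\begin{proof}
Suppose that $w\notin\{v,v'\}$ is adjacent to $v'$ but not to $v$. Let $k$ be the height of the non-edge $(v,w)$, and take a chain of length $k$ starting with it. Since $v'$ has the same type as $v$, some non-edge $(v',w')$ has the same color and height as $(v,w)$. As $v'w\in E(G)$, we can put $(v',w')$ in front of our chain. So the height of $(v',w')$ is at least $k+1$, a contradiction.
\end{proof}

Partition $V(G)$ according to type. By Claim~\ref{cl:twins}, each class is a clique or an independent set, and the bipartite graph between any two classes is complete or empty. A clique in $G$ has fewer than $h$ vertices, because $H\to K_h$. Splitting the cliques into single vertices shows that $G$ is a blow-up of a graph with at most $hK_0$ vertices.
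\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formulas}(1), $\pol(H)=\gamma_0:=\max_k\gamma_H(C_k)$. By Lemma~\ref{lem:homlower}, $\homt(\IH)\ge\gamma_0$. Let $\gamma>\gamma_0$, and let $G$ be an $\IH$-free graph with $n$ vertices and minimum degree at least $\gamma n$. Add edges to $G$ until it is maximal. By Theorem~\ref{thm:structure}, the resulting graph is a blow-up of a graph $F$ with at most $K$ vertices. Then $G\to F$, and $F$ is $\IH$-free because it is a subgraph of its blow-up. Hence $\homt(\IH)\le\gamma_0$. The remaining assertions are Theorem~\ref{thm:structure} and \eqref{eq:superpoly}.
\end{proof}

As an illustration, we recover the upper bound of Ebsen and Schacht, which for $k=1$ is {\L}uczak's theorem. Let $H=C_{2k+1}$, and let a cycle $S$ be essential in a $\gamma$-frame $(\Gamma,R)$. Since $S$ is a subgraph of $H$, it has length $2k+1$. Suppose that two vertices of $S$ have a common neighbor $x\in R$. Together with the odd path between them on $S$, the vertex $x$ forms an odd cycle of length at most $2k+1$ which misses a vertex of $S$. A homomorphism from $H$ to this cycle does not cover $S$, a contradiction. So the vertices of $S$ have disjoint neighborhoods in $R$, and $\gamma\le\frac1{2k+1}$.

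\section{Linear removal thresholds: Proof of Theorem~\ref{thm:formulas}(2)}\label{sec:linear}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}(2)]
Let $\gamma_1$ be the supremum in the statement. Lemma~\ref{lem:linlower} handles $\gamma<\gamma_1$, so let $\gamma>\gamma'>\gamma_1$. Take $q=q(h,\gamma-\gamma')$ from Lemma~\ref{lem:sample}, and put $p=\frac12(q+h)^{-h}$ and $\beta=p^{2^h}$. Let $G$ be an $n$-vertex graph with minimum degree at least $\gamma n$ and at least $\eps n^2$ edge-disjoint copies of $H$. We may assume that $n\ge h^2/\beta$, since for bounded $n$ these copies already number $\Omega(\eps n^h)$. If $L$ is a clique of $H$ with $|L|\le2$, call a map $g:L\to V(G)$ \emph{popular} if it extends to at least $\beta n^{h-|L|}$ homomorphisms $H\to G$.

\begin{claim}\label{cl:popular}
For every copy $\psi$ of $H$ in $G$ there is a popular map whose image is empty, a vertex of $\psi$, or an edge of $\psi$.
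\end{claim}
\begin{proof}
Choose $X\in V(G)^q$ uniformly at random. Let $\Gamma$ be the disjoint union of $G_X$ and $H$, with each $u\in V(H)$ joined to $N_X(\psi(u))$. With probability at least $\frac12$, this is a $\gamma'$-frame with heavy set $[q]$. In that case it is not nonlinear, and $H\to\Gamma$. So there is a homomorphism $\varphi:H\to\Gamma$ for which the set $L$ of vertices with light images is a clique of size at most $2$. There are only $(q+h)^h$ maps $V(H)\to[q]\cup V(H)$, so one such map $\varphi$ is a homomorphism to $\Gamma$ with probability at least $p$. Put $g=\psi\circ\varphi|_L$. Its image is empty, a vertex of $\psi$, or an edge of $\psi$. With probability at least $p$, extending $g$ by $u\mapsto x_{\varphi(u)}$ gives a homomorphism $H\to G$. So $g$ is popular by Lemma~\ref{lem:jensen}.
\end{proof}

Since $n\ge h^2/\beta$, each popular map extends to at least $\beta n^{h-|L|}/2$ copies of $H$. If the empty map is popular, we are done. Otherwise, apply Claim~\ref{cl:popular} to each of the edge-disjoint copies. Each vertex lies in at most $n$ of them. So we obtain at least $\eps n^2/2$ distinct popular maps with $|L|=2$, or at least $\eps n/2$ distinct popular maps with $|L|=1$. A copy of $H$ extends at most $h^2$ of these maps. In both cases $G$ has at least $\beta\eps n^h/(4h^2)$ copies of $H$.
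\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:algorithm}]
We may assume $\alpha<1$. Let $q=q(h,\alpha)$. We show that restricting the formulas of Theorem~\ref{thm:formulas} to frames with at most $q+h$ vertices changes their values by at most $\alpha$. The algorithm then examines all such frames.

Let $(\Gamma,R)$ be a $\gamma$-frame, and let $Y$ be the image of a homomorphism $H\to\Gamma$. By Lemma~\ref{lem:sample} with $\gamma'=\gamma-\alpha$, there is a good $X\in R^q$ for which $Y$ is $X$-good. Let $\Gamma'$ be the disjoint union of $\Gamma_X$ and $\Gamma[Y]$, with each $y\in Y$ joined to $N_X(y)$. This is a $\gamma'$-frame with heavy set $[q]$, and $H\to\Gamma'$. There is a homomorphism $\theta:\Gamma'\to\Gamma$ which sends $i$ to $x_i$ and fixes $Y$.

If a cycle $S$ is essential in $\Gamma$, then $V(S)\subseteq Y$, and each vertex of $S$ is its own unique preimage under $\theta$. For any $\varphi:H\to\Gamma'$, the homomorphism $\theta\circ\varphi$ covers $S$, and hence so does $\varphi$. Thus $S$ is essential in $\Gamma'$. Similarly, a vertex of $H$ with a light image under $\theta\circ\varphi$ has a light image under $\varphi$. So if $\Gamma$ is nonlinear, then so is $\Gamma'$.
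\end{proof}

\section{Concluding remarks and open questions}

Theorem~\ref{thm:phases} does not determine $\delta(\eps,H;\gamma)$ when $\gamma$ equals one of the numbers $\gamma_H(S)$. In particular, it leaves open which graphs have a polynomial removal lemma at the threshold itself. We also do not know whether the suprema in Theorem~\ref{thm:formulas} are always attained, or whether they are always rational.

Our proof of Theorem~\ref{thm:structure} gives a bound on $K$ which, for fixed $H$, is triply exponential in a power of $1/(\gamma-\pol(H))$. Is a single exponential enough for every $H$?

Finally, Theorem~\ref{thm:monotone} settles the monotonicity question of \cite{GJS} only for the polynomial threshold. Theorem~\ref{thm:formulas} shows that $\lin(H)\le\lin(H')$ when $H\subseteq H'$ and $H'\to H$, since a frame which is nonlinear for $H$ is then nonlinear for $H'$. Our arguments do not decide whether the assumption $H'\to H$ is needed.

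\end{document}
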